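\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fq}{\mathfrak{q}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\defn}[1]{\emph{#1}}

\title{The Fitting height of an exact class of groups}
\author{Claude}
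\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A class of finite structures is exact if the sets in each definable family have boundedly many cardinalities, and the cardinality depends definably on the parameter. Anscombe, Macpherson, Steinhorn and Wolf proved that the groups in an exact class are solvable up to bounded index, leaving open whether they are nilpotent up to bounded index. We show that they need not be, and we find the optimal statement: up to bounded index the Fitting height is at most three, and three is attained. Our examples also yield an $\omega$-stable pseudofinite group that is not metanilpotent-by-finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Exact classes} \label{ss:exact}

Let $\fC$ be a class of finite structures for a countable first-order language. For a formula $\phi(x;y)$, a structure $M$ and a tuple $a$ from $M$, write $\phi(M;a)$ for the set of tuples $x$ satisfying $\phi(x;a)$. Following \cite{AMSW}, we call $\fC$ a \defn{multidimensional exact class}, or simply \defn{exact}, if to each $\phi(x;y)$ one can attach finitely many parameter-free formulas $\eta_1(y), \ldots, \eta_m(y)$ so that, in every $M \in \fC$:
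\begin{enumerate}
\item Each tuple $a$ satisfies exactly one of the $\eta_i$.
\item The number $|\phi(M;a)|$ depends only on $M$ and on which $\eta_i$ holds of $a$.
\end{enumerate}
This is an error-free version of the estimates of Chatzidakis, van den Dries and Macintyre \cite{CDM} for finite fields, which were axiomatized by Macpherson and Steinhorn \cite{MS}. It is a strong condition: finite fields themselves fail it, because of the variation in the number of points on an elliptic curve. It is therefore natural to ask what exactness implies about the algebraic structure of the members of $\fC$. We consider this question for groups.

\subsection{Groups}

Let $G$ be a finite group. Its \defn{Fitting subgroup} $F(G)$ is its largest nilpotent normal subgroup. If $G$ is solvable, its \defn{Fitting height} is the least length of a normal series with nilpotent factors. The \defn{rank} $\rk(G)$ is the least $d$ such that every subgroup of $G$ can be generated by $d$ elements.

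The finite abelian groups form an exact class \cite{AMSW}, as do the extraspecial groups of a fixed odd prime exponent (by \cite{Wolf}). In the other direction, Anscombe, Macpherson, Steinhorn and Wolf proved the following.

\begin{theorem}[\cite{AMSW}] \label{thm:amsw}
For every exact class $\fC$ of finite groups there is an integer $e$ such that the solvable radical of each $G \in \fC$ has index at most $e$.
\end{theorem}

Their work leaves open whether the solvable radical can be replaced here by the Fitting subgroup, that is, whether every exact class of groups is nilpotent-by-bounded.

\subsection{The main result}

We answer this question in the negative, and determine how far from nilpotent the groups can be.

\begin{theorem} \label{thm:main}
Up to bounded index, the largest Fitting height of an exact class of groups is three. More precisely:
\begin{enumerate}
\item For every exact class $\fC$ of finite groups there is an integer $d$ with the following property: each $G \in \fC$ has a solvable normal subgroup of index at most $d$ and Fitting height at most three, and $\rk(G/F(G)) \le d$.
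\item There is an exact class $\{G_p\}$ in the pure language of groups, indexed by the odd primes, such that $G_p$ is solvable of Fitting height three and has no proper subgroup of index less than $p$.
\end{enumerate}
\end{theorem}

For (b), we prove in \S \ref{s:count} that exactness is preserved when one adjoins a module on which the group ring of a solvable group acts through its division ring of fractions. In \S \ref{s:examples} we apply this twice, the second time using one of Amitsur's finite subgroups of a division algebra \cite{Amitsur}. Part (a) is proved in \S \ref{s:bound}. Given Theorem~\ref{thm:amsw}, its proof uses exactness only for the formulas that define centralizers.

\begin{remark}
Khukhro \cite{Khukhro} obtained the conclusions of (a) for solvable groups in which chains of centralizers have bounded length. Exact classes need not satisfy that hypothesis, as the extraspecial groups show. The new point in (a) is the bound on the rank. The passage from the rank to the Fitting height is a standard argument, also used in \cite{Khukhro}.
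\end{remark}

\subsection{An application to stable groups}

Macpherson and Tent \cite{MT} showed that a stable pseudofinite group is solvable-by-finite. They also describe an example, going back to Chapuis, Simonetta, Kh\'elif and Zilber, that is not nilpotent-by-finite. It is metabelian, and is an ultraproduct of groups $\bZ/q \rtimes \bZ/p$ with $q$ much larger than $p$. These groups form the first stage of our construction. The second stage gives:

\begin{corollary} \label{cor:stable}
There is an $\omega$-stable pseudofinite group in which no subgroup of finite index is nilpotent-by-nilpotent.
\end{corollary}

Outside the pseudofinite setting, iterated extensions by vector spaces over division rings of fractions are a known source of $\omega$-stable solvable groups; see the work of Myasnikov and Romanovskii on divisible rigid groups \cite{MR}.

\subsection{Open problems}

(a) Theorem~\ref{thm:main} says nothing about $F(G)$ itself. Is its nilpotency class, or at least its derived length, bounded in every exact class?

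(b) In our examples, $G/F(G)$ is metabelian. Is this always the case, up to bounded index?

\section{Counting in ultraproducts} \label{s:count}

This section first restates exactness in terms of types, and then proves the extension theorem behind our examples.

\subsection{Exact ultraproducts}

Languages are countable and may have several sorts. An \defn{ultraproduct} will always be an ultraproduct of finite structures along a non-principal ultrafilter on $\bN$. Such a structure is $\aleph_1$-saturated. Each definable set $X$ has a \defn{size} $|X|$, which lies in the corresponding ultrapower of $\bQ$.

Let $M$ be an ultraproduct. We call a formula $\phi(x;y)$ \defn{exact} in $M$ if $|\phi(M;a)|$ depends only on the type of $a$ over the empty set, and we call $M$ \defn{exact} if every formula is. We write $a \equiv a'$ when $a$ and $a'$ have the same type. The next three lemmas are standard in this subject (compare \cite{MS,AMSW}), and we include their short proofs.

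\begin{lemma} \label{lem:class}
If every ultraproduct of members of $\fC$ is exact, then $\fC$ is exact.
\end{lemma}

\begin{proof}
Suppose the condition in \S \ref{ss:exact} fails for $\phi(x;y)$. List the parameter-free formulas in $y$ as $\theta_1, \theta_2, \ldots$. For each $n$, there are $M_n \in \fC$ and tuples $a_n$, $a'_n$ in $M_n$ that agree on $\theta_1, \ldots, \theta_n$ but have $|\phi(M_n;a_n)| \ne |\phi(M_n;a'_n)|$. Thus $\phi$ is not exact in an ultraproduct of the $M_n$.
\end{proof}

\begin{lemma} \label{lem:partition}
If $\phi(x;y)$ is exact in $M$, then the tuples $a$ can be partitioned into finitely many $\emptyset$-definable sets, on each of which $|\phi(M;a)|$ is constant.
\end{lemma}

\begin{proof}
With $\theta_i$ as above, consider the set of pairs $(a,a')$ that agree on $\theta_1, \ldots, \theta_n$ and satisfy $|\phi(M;a)| \ne |\phi(M;a')|$. These sets are internal, decrease with $n$, and have empty intersection. By countable saturation, one of them is empty.
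\end{proof}

\begin{lemma} \label{lem:onevar}
If $\phi(x;y)$ is exact in $M$ whenever $x$ is a single variable, then $M$ is exact.
\end{lemma}

\begin{proof}
We induct on the number of variables being counted. Consider $\phi(x,x';y)$, where $x$ is a single variable. Lemma~\ref{lem:partition}, applied to $\phi(x;x',y)$, gives a finite partition by formulas $\eta_i(x';y)$ such that the set of solutions $x$ has constant size $s_i$ on $\eta_i$. Then $|\phi(M;a)|=\sum_i s_i \cdot |\eta_i(M;a)|$, and each $\eta_i$ is exact by induction.
\end{proof}

\subsection{Adjoining a module}

Let $N$ be an ultraproduct, and let $H$ be a group that is $\emptyset$-definable in $N$. Suppose we add to each factor of $N$ a finite module for the corresponding finite group, and take the ultraproduct. We obtain a structure $M=(N,V)$ with one new sort $V$. The only new symbols are for the addition on $V$ and the action of $H$ on $V$. Below, $\bZ[H]$ is the ordinary group ring of the abstract group $H$, so its elements are finite sums.

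\begin{theorem} \label{thm:ext}
Assume that $H$ is solvable, that $V \ne 0$, and that every non-zero element of $\bZ[H]$ acts bijectively on $V$. If $N$ is exact then so is $M$. If $N$ is $\omega$-stable then so is $M$.
\end{theorem}

\begin{proof}
Choose an $\aleph_1$-saturated elementary extension $M^*=(N^*,V^*)$ such that $N^*$ is strongly $\aleph_1$-homogeneous in its own language; a suitable special model will do. Our assumptions on $H$ and $V$ follow from first-order sentences true in $M$, and so they hold for $H^*$ and $V^*$.

\textit{Step 1: $V^*$ is a vector space.} The ring $\bZ[H^*]$ is a domain, since a product of non-zero elements acts bijectively on $V^* \ne 0$. It satisfies the left Ore condition, by the following argument of Tamari. Let $\alpha$ and $\beta$ be non-zero elements supported on a finite set $S$. As $H^*$ is amenable, there is a finite set $T$ with $|TS|<2|T|$. The map $\bZ[T]^2 \to \bZ[TS]$ given by $(\gamma,\delta) \mapsto \gamma\alpha-\delta\beta$ then has non-zero kernel, as required.

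Thus $\bZ[H^*]$ has a division ring $K$ of fractions $\beta^{-1}\alpha$. The action on $V^*$ extends to $K$, making $V^*$ a left $K$-vector space.

\textit{Step 2: automorphisms.} Let $A \subset M^*$ be countable, and let $W$ be the $K$-span of $A \cap V^*$. We claim:
\begin{itemize}
\item[(i)] There is a countable set $C \subset N^*$, finite if $A$ is, such that the type over $A$ of a tuple from $N^*$ is determined by its type over $C$ in the language of $N$.
\item[(ii)] All elements of $V^* \setminus W$ have the same type over $A$.
\end{itemize}
Fix a basis $(e_i)$ of $V^*$. An automorphism $\sigma$ of $N^*$ induces automorphisms of $H^*$ and $K$, and so extends to $M^*$ by the rule $\sum \lambda_i e_i \mapsto \sum \sigma(\lambda_i) e_i$. Write each non-zero coordinate of each element of $A \cap V^*$ as a fraction. Let $C$ consist of $A \cap N^*$ together with the entries of the elements of $H^*$ occurring in these fractions. If $\sigma$ fixes $C$ pointwise then its extension fixes $A$ pointwise, so (i) follows from homogeneity. For (ii), any $K$-linear automorphism of $V^*$ extends to $M^*$ by the identity on $N^*$, and those fixing $W$ pointwise act transitively on $V^* \setminus W$.

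\textit{Step 3: parametrizing $W$.} Given integer $n \times k$ matrices $(m_{ij})$ and $(m'_{ij})$ and a tuple $h \in (H^*)^k$, put $\alpha_i(h)=\sum_j m_{ij} h_j$ and $\beta_i(h)=\sum_j m'_{ij} h_j$. Let $Y$ be the set of $h$ for which every $\beta_i(h)$ is non-zero in $\bZ[H^*]$. This set is $\emptyset$-definable, as membership depends only on the equalities among the $h_j$. For $v \in (V^*)^n$, define
\begin{equation} \label{eq:param}
f_v \colon Y \to V^*, \qquad f_v(h)=\sum_{i=1}^n \beta_i(h)^{-1} \alpha_i(h) v_i.
\end{equation}
This function is definable, uniformly in $v$. As the matrices vary and $v$ runs over tuples from $A \cap V^*$, we obtain countably many functions, and their images cover $W$.

Suppose $N$ is $\omega$-stable. By (i), tuples from $N^*$ realize only countably many types over $A$. The same then holds for elements of $W$, and by (ii) for elements of $V^*$. Hence $M$ is $\omega$-stable. For the rest of the proof, we assume instead that $N$ is exact.

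\textit{Step 4: counting in $N$.} We show that any formula $\phi(x;y)$ of $M$ is exact, provided the variables $x$ belong to sorts of $N$. Let $a \equiv a'$ be tuples in $M$. By (i) and compactness, $\phi(x;a)$ is equivalent to $\theta(x;c)$ for some formula $\theta$ in the language of $N$ and some tuple $c$ from $N^*$. Since $M^*$ is an elementary extension, we can take $c$ in $N$. By saturation there is $c'$ in $N$ with $ac \equiv a'c'$. Then $\phi(x;a')$ is equivalent to $\theta(x;c')$, and exactness of $N$ gives
\begin{displaymath}
|\phi(M;a)|=|\theta(N;c)|=|\theta(N;c')|=|\phi(M;a')|.
\end{displaymath}

\textit{Step 5: counting in $V$.} By Lemma~\ref{lem:onevar}, it remains to treat $\phi(x;y)$ when $x$ is a single variable of sort $V$. Let $a \equiv a'$ be tuples in $M$, and take $A$ to be the set of entries of $a$. By (ii), either $\phi(M^*;a)$ or its complement lies in $W$. The two corresponding sizes add up to $|V|$, so after negating $\phi$ if necessary we may assume the former.

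Write $f_a$ for a function \eqref{eq:param} in which $v$ consists of the entries of $a$ of sort $V$. By saturation, the images of finitely many such functions cover $\phi(M^*;a)$. Cutting $\phi$ into finitely many disjoint pieces, we may assume that one image suffices. Returning to $M$, we have $\phi(M;a) \subset f_a(Y)$, and so also $\phi(M;a') \subset f_{a'}(Y)$.

By Step~4, the size of the fiber of $f_y$ through $h \in Y$ depends only on the type of $(h,y)$. Lemma~\ref{lem:partition} gives finitely many parameter-free formulas $\eta_i(h,y)$, partitioning the pairs with $h \in Y$, such that this size has a constant value $s_i \ne 0$ on $\eta_i$. Counting fiber by fiber,
\begin{displaymath}
|\phi(M;a)| = \sum_i \frac{1}{s_i} \cdot \big| \{ h \in Y : \eta_i(h,a) \text{ and } \phi(f_a(h);a) \} \big|.
\end{displaymath}
The same identity holds for $a'$, and the two right sides agree term by term, by Step~4.
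\end{proof}

\section{The examples} \label{s:examples}

We now construct the groups $G_p$, and prove Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:stable}. For an element $\alpha=\sum n_h h$ of an integral group ring, put $\|\alpha\|=\sum |n_h|$. Having fixed an odd prime $p$, we call $\alpha$ \defn{short} if $0<\|\alpha\|<p$. To meet the hypothesis of Theorem~\ref{thm:ext} as $p \to \infty$, it is enough to find modules on which all short elements act bijectively.

\subsection{The first module}

By Dirichlet's theorem, there is a prime $q>p^p$ with $q \equiv 1+p \pmod{p^2}$. Fix $g \in \bF_q^{\times}$ of order $p$. Put
\begin{displaymath}
B=\bZ/p^2, \qquad B_0=pB, \qquad \bar{B}=B/B_0, \qquad U=\bZ/q.
\end{displaymath}
Let $j \in \bar{B}$ act on $U$ as multiplication by $g^j$. We write $\zeta_n$ for a primitive $n$th root of unity.

\begin{lemma} \label{lem:first}
A short element of $\bZ[\bar{B}]$ has non-zero image under the map to $\bZ[\zeta_p]$ given by $j \mapsto \zeta_p^j$, and it acts bijectively on $U$.
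\end{lemma}

\begin{proof}
The kernel of this map consists of the integer multiples of the sum of all $p$ group elements, and none of these is short. So the image $\alpha'$ of a short element is non-zero. Its norm to $\bQ$ is a non-zero integer of absolute value less than $p^{p-1}<q$. Hence $\alpha'$ lies in no prime above $q$, and so is not killed by the homomorphism $\bZ[\zeta_p] \to \bF_q$ sending $\zeta_p$ to $g$.
\end{proof}

\subsection{The second module}

Let $H=U \rtimes B$, where $B$ acts through $\bar{B}$. This is one of the groups that Amitsur \cite{Amitsur} showed can be embedded in a division algebra. We need the embedding explicitly.

Put $L=\bQ(\zeta_p,\zeta_q)$, and let $\sigma$ be the automorphism of order $p$ that fixes $\zeta_p$ and sends $\zeta_q$ to $\zeta_q^g$. Form the cyclic algebra
\begin{displaymath}
\Delta=\bigoplus_{j=0}^{p-1} L z^j, \qquad z^p=\zeta_p, \qquad z\lambda=\sigma(\lambda)z \quad (\lambda \in L).
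\end{displaymath}
The rule $(u,b) \mapsto \zeta_q^u z^b$ is a homomorphism $H \to \Delta^{\times}$.

\begin{lemma} \label{lem:division}
The algebra $\Delta$ is a division algebra, and every short element of $\bZ[H]$ has non-zero image in it.
\end{lemma}

\begin{proof}
As $\Delta$ has prime degree, it is a division algebra unless $\zeta_p$ is a norm from $L$ to $L^{\sigma}$. Suppose $\zeta_p=\prod_{j=0}^{p-1} \sigma^j(\lambda)$, and let $\fq$ be a prime of $L$ above $q$. The prime $q$ splits completely in $\bQ(\zeta_p)$, and $L/\bQ(\zeta_p)$ is totally ramified at $\fq$. Thus $\sigma$ fixes $\fq$, and the residue field is $\bF_q$. It follows that $\lambda$ is a unit at $\fq$ and that $\lambda^p \equiv \zeta_p \pmod{\fq}$. So $\lambda$ has order $p^2$ in $\bF_q^{\times}$, which is impossible as $p^2 \nmid q-1$.

Next, suppose $\alpha \in \bZ[H]$ has $\|\alpha\|<p$ and maps to zero. Decompose $\alpha$ according to the cosets of the central subgroup $B_0$. Its image takes the form
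\begin{displaymath}
\sum_{j=0}^{p-1} \sum_{u \in U} \alpha'_{j,u} \, \zeta_q^u z^j,
\end{displaymath}
where $\alpha'_{j,u} \in \bZ[\zeta_p]$ is the image of some $\alpha_{j,u} \in \bZ[B_0]$, and $\sum \|\alpha_{j,u}\|=\|\alpha\|$. The $q$th cyclotomic polynomial is irreducible over $\bQ(\zeta_p)$, so for fixed $j$ the $q$ numbers $\alpha'_{j,u}$ are equal. Fewer than $q$ of them are non-zero, and so they all vanish. Since $B_0$ is cyclic of order $p$, the first statement of Lemma~\ref{lem:first} gives $\alpha_{j,u}=0$. Thus $\alpha=0$.
\end{proof}

Let $H$ act by left multiplication on the lattice $\Lambda=\bigoplus_j \bZ[\zeta_p,\zeta_q] z^j$. There are finitely many short elements in $\bZ[H]$, and each has non-zero determinant on $\Lambda$ by Lemma~\ref{lem:division}. Choose a prime $\ell>q$ dividing none of these determinants, and put
\begin{displaymath}
V=\Lambda/\ell\Lambda, \qquad G_p=V \rtimes H=V \rtimes (U \rtimes B).
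\end{displaymath}
By construction, every short element of $\bZ[H]$ acts bijectively on $V$.

\subsection{The structure of the groups} \label{ss:structure}

For $1 \ne h \in H$ the element $h-1$ is short, so $h$ fixes no non-zero element of $V$. Thus $V$ is a self-centralizing normal Sylow subgroup, and $F(G_p)=V$. Since $F(H)=U \times B_0$ has index $p$ in $H$, the Fitting height of $G_p$ is three. Every prime dividing $|G_p|$ is at least $p$, so no proper subgroup has index less than $p$.

It remains to prove exactness. For this we must recover the decomposition of $G_p$ from the group law. Choose a non-zero $v \in V$ and generators $u$ of $U$ and $b$ of $B$. The centralizer in $G_p$ of a non-trivial element of $H$ lies in $H$; in particular, $C_{G_p}(u)=U \times B_0$. We find
\begin{equation} \label{eq:define}
V=C_{G_p}(v), \qquad U=\{ [y,b] : y \in C_{G_p}(u) \}, \qquad B=C_{G_p}(b).
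\end{equation}
The next lemma will allow us to remove the parameters.

\begin{lemma} \label{lem:conj}
Let $V'$, $U'$, $B'$ be abelian subgroups of $G_p$ such that $G_p=V' \rtimes (U' \rtimes B')$ and $V'$ is self-centralizing. Then $(V',U',B')$ is conjugate to $(V,U,B)$.
\end{lemma}

\begin{proof}
We have $V' \subset F(G_p)=V$, and equality holds as $V$ centralizes $V'$. By the Schur--Zassenhaus theorem, we may conjugate so that $U'B'=H$. Then $U'$ contains $[H,H]=U$, and being abelian it lies in $C_H(U)=U \times B_0$. The latter group has no complement in $H$, because $B_0$ is the only subgroup of order $p$. Hence $U'=U$. Finally, $B'$ is a Sylow $p$-subgroup of $H$, and so is conjugate to $B$ in $H$.
\end{proof}

\subsection{Exactness}

By Lemma~\ref{lem:class}, it suffices to show that every ultraproduct $G$ of the groups $G_p$ is exact. If $G$ is finite this is clear, since tuples of the same type are then related by an automorphism. So assume that $p \to \infty$ along the ultrafilter. From now on, $B$, $\bar{B}$, $U$, $H$ and $V$ denote the ultraproducts of the objects above. Let $M$ be the structure with sorts $B$, $\bar{B}$, $U$ and $V$, equipped with their group laws, the quotient map $\pi \colon B \to \bar{B}$, and the two actions.

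\begin{proposition} \label{prop:M}
The structure $M$ is exact and $\omega$-stable.
\end{proposition}

\begin{proof}
We begin with $N=(B,\bar{B},\pi)$. This is a surjection of $\bQ$-vector spaces whose kernel and image have uncountable dimension. By linear algebra, two countable tuples satisfying the same linear equations (which may involve $\pi$) are related by an automorphism. It follows that $N$ is $\omega$-stable, and that every formula $\phi(x;y)$ is equivalent to a Boolean combination of linear equations. A system of such equations, evaluated at $y=a$, defines either the empty set or a coset of a subgroup that does not depend on $a$. The type of $a$ decides which, so the system is exact. By inclusion--exclusion, $N$ is exact.

A non-zero element of $\bZ[\bar{B}]$ or $\bZ[H]$ is represented by short elements in almost all factors, and so acts bijectively on $U$ or $V$ respectively. We can therefore apply Theorem~\ref{thm:ext} to the $\bar{B}$-module $U$. The solvable group $H$ is $\emptyset$-definable in $(N,U)$, and a second application, to the $H$-module $V$, completes the proof.
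\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $a \equiv a'$ be tuples in the pure group $G$. Let $c=(v,u,b)$ be the ultraproduct of the triples chosen in \S \ref{ss:structure}, and choose $c'$ with $ac \equiv a'c'$. With $c'$ in place of $c$, the formulas \eqref{eq:define} define subgroups $V'$, $U'$ and $B'$. The hypotheses of Lemma~\ref{lem:conj} are first-order conditions on $c'$, so they hold in almost all factors. Hence an element of $G$ conjugates $(V',U',B')$ to $(V,U,B)$. Conjugation preserves both types and sizes, so we may assume that $c$ and $c'$ define the same three subgroups.

Now $a$ and $a'$ have the same type in the expansion $G^+$ of $G$ by predicates for $V$, $U$ and $B$. The structure $M$ is interpreted in $G^+$ without parameters: we have $\bar{B}=B/C_B(U)$, and the actions are given by conjugation. So, identifying $G$ with $V \times U \times B$ by multiplication, the tuples $a$ and $a'$ have the same type in $M$. Under this identification the group law is $\emptyset$-definable in $M$. Proposition~\ref{prop:M} thus gives $|\phi(G;a)|=|\phi(G;a')|$ for every formula $\phi$ in the language of groups.
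\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
The infinite ultraproduct $G$ is definable in $M$, and so is $\omega$-stable. It is divisible, since $|G_p|$ has no prime factor below $p$, and so it has no proper subgroup of finite index. Let $P$ be a nilpotent normal subgroup. If $x \in P \setminus V$, then $w \mapsto [w,x]$ is a bijection of $V$; this forces $V \subset P$ and contradicts nilpotence. Thus $P \subset V$, and $G/P$ maps onto $H$. But $H$ is not nilpotent, since $w \mapsto [w,b]$ is a bijection of $U$.
\end{proof}

\section{The upper bound} \label{s:bound}

This section proves Theorem~\ref{thm:main}(a). All groups in it are finite.

\subsection{A statement about centralizers}

Fix a function $c \colon \bN \to \bN$. We say that a group $G$ is \defn{$c$-sparse} if, for every $k$, the centralizers $C_G(x)$ of tuples $x \in G^k$ have at most $c(k)$ different orders. A quantity is \defn{bounded} if it has an upper bound depending only on $c$.

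\begin{theorem} \label{thm:sparse}
Let $G$ be a solvable $c$-sparse group. Then $G/F(G)$ has bounded rank, and $G$ has a characteristic subgroup of bounded index and Fitting height at most three.
\end{theorem}

This implies Theorem~\ref{thm:main}(a). Indeed, centralizers of $k$-tuples form a definable family, so the members of an exact class are all $c$-sparse for one function $c$. Let $G$ be a member and $G_0$ its solvable radical, which has index at most $e$ by Theorem~\ref{thm:amsw}. As $C_{G_0}(x)$ has index at most $e$ in $C_G(x)$, the group $G_0$ is $ec$-sparse. Since $F(G_0)=F(G)$, the result follows by applying Theorem~\ref{thm:sparse} to $G_0$.

\subsection{Background} \label{ss:facts}

We write $\Phi(G)$ for the Frattini subgroup. For a prime $r$, we write $O_r(G)$ and $O_{r'}(G)$ for the largest normal $r$-subgroup and $r'$-subgroup, and $n_r$ for the $r$-part of an integer $n$. We will use the following known results.
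\begin{enumerate}
\item (Coprime action.) Suppose a solvable group $X$ acts on $G$, and $Q$ is an invariant normal subgroup of order prime to $|X|$. Then $C_G(X)$ maps onto $C_{G/Q}(X)$. Also, an $r'$-group acting faithfully on an $r$-group $R$ acts faithfully on $R/\Phi(R)$.
\item (Gasch\"utz; see \cite[Theorem~1.12]{MW}.) If $G$ is solvable then $F(G)/\Phi(G)$ is a faithful semisimple module for $G/F(G)$, possibly of mixed characteristic. Moreover, $\Phi(F(G)) \subset \Phi(G)$.
\item (Seress \cite{Seress}.) Given a solvable permutation group, the points can be colored with at most five colors so that only the identity preserves the color of every point.
\item (Thompson; see \cite[Theorem~5.3.11]{Gorenstein}.) An $r$-group $R$ has a characteristic subgroup $C$ with $[R,C] \subset Z(C)$ and $C_R(C)=Z(C)$.
\item (See \cite{Roseblade}.) An $r$-group of automorphisms of an abelian $r$-group of rank $s$ has rank bounded in terms of $s$ alone. A maximal abelian normal subgroup of an $r$-group is self-centralizing, so it follows that the rank of an $r$-group is bounded in terms of the largest rank of an elementary abelian subgroup.
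\item (Carter \cite{Carter}.) In a solvable group, the self-normalizing nilpotent subgroups form a single conjugacy class, and they map onto every nilpotent quotient.
\item (Kov\'acs \cite{Kovacs}.) If the Sylow subgroups of a solvable group can be generated by $d$ elements, then the group can be generated by $d+1$ elements.
\item (Mal'cev; see \cite[Theorem~3.6]{Wehrfritz}.) There is a function $\mu$ such that any solvable linear group of degree at most $d$ has a subgroup of index at most $\mu(d)$ that is triangularizable over the algebraic closure.
\end{enumerate}
For the rest of the paper, $G$ is solvable and $c$-sparse, and $H=G/F(G)$.

\subsection{Stabilizers of vectors} \label{ss:stab}

Fix a prime $r$. Put $R=O_r(H)$, and let $V$ be the $r'$-part of $F(G)/\Phi(G)$, written additively. A normal $r$-subgroup acts trivially on a semisimple module of characteristic $r$, so \S \ref{ss:facts}(b) shows that $R$ acts faithfully on $V$. For a tuple $v$ from $V$, we write $C_G(v)$ and $C_H(v)$ for its stabilizers. Although $V$ is only a subquotient of $G$, sparseness controls the $r$-parts of their orders.

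\begin{lemma} \label{lem:rpart}
As $v$ varies over $V^k$, the number $|C_H(v)|_r$ takes at most $c(k)$ values.
\end{lemma}

\begin{proof}
Let $S$ be a Sylow $r$-subgroup of $C_G(v)$. The group $Q=O_{r'}(F(G))$ maps onto $V$, so by coprime action $v$ lifts to a tuple $x \in Q^k$ centralized by $S$. We have $S \subset C_G(x) \subset C_G(v)$. Therefore $|C_G(x)|_r=|C_G(v)|_r=|F(G)|_r \cdot |C_H(v)|_r$.
\end{proof}

The key step is the following lemma, whose proof compresses a long tuple of vectors into a triple with the same stabilizer.

\begin{lemma} \label{lem:normal}
Let $u \in V^k$, where $k \ge 0$, and let $A \subset R$ be an elementary abelian normal subgroup of $C_H(u)$. Then $\rk(A)<c(k+3)$.
\end{lemma}

\begin{proof}
Put $K=C_H(u)$ and $n=\rk(A)$. For a subgroup $X$ of index $r$ in $A$, let $V_X$ be the sum of the simple $A$-submodules of $V$ with kernel $X$. By Maschke's theorem,
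\begin{equation} \label{eq:decomp}
V=C_V(A) \oplus \bigoplus_X V_X.
\end{equation}
The group $K$ permutes the $V_X$, and each non-zero vector in $V_X$ has stabilizer $X$ in $A$. Since $A$ acts faithfully, we can find $X_1, \ldots, X_n$ with trivial intersection, and non-zero vectors $v_i \in V_{X_i}$.

For $0 \le m \le n$, let $K_m=C_K(v_1, \ldots, v_m)$. The normal subgroup $A \cap K_m$ of $K_m$ has rank $n-m$. For $m<n$, the orbit of $v_{m+1}$ under this subgroup thus has size $r$, and so $r$ divides $[K_m:K_{m+1}]$. Hence the $n+1$ numbers $|K_m|_r$ are distinct. By Lemma~\ref{lem:rpart}, it now suffices to write each $K_m$ as $C_K(w)=C_H(u,w)$ for some $w \in V^3$.

Let $T \subset K$ be the setwise stabilizer of $\Omega=\{v_1, \ldots, v_m\}$. By \S \ref{ss:facts}(c), there is a coloring of $\Omega$ with at most five colors such that any element of $T$ preserving it lies in $K_m$. Name the colors by distinct non-empty subsets of $\{1,2,3\}$. Let $\Omega_j$ be the set of points whose color contains $j$, and let $w_j$ be the sum of the vectors in $\Omega_j$. Clearly $K_m$ fixes $w=(w_1,w_2,w_3)$. Conversely, suppose $h \in K$ fixes $w$. The elements of $\Omega_j$ are exactly the non-zero components of $w_j$ in \eqref{eq:decomp}, so $h$ maps $\Omega_j$ to itself. The $\Omega_j$ cover $\Omega$ and determine the coloring. Thus $h$ lies in $T$ and preserves the coloring, and so $h \in K_m$.
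\end{proof}

\begin{proposition} \label{prop:Or}
The rank of $O_r(H)$ is bounded, independently of $r$.
\end{proposition}

\begin{proof}
Choose $C \subset R$ as in \S \ref{ss:facts}(d), and put $Z=Z(C)$ and $s=\rk(Z)$. Both $C$ and $Z$ are normal in $H$. Applying Lemma~\ref{lem:normal} with $k=0$ to the $r$-torsion subgroup $Z[r]$, we find $s<c(3)$.

Let $A$ be an elementary abelian subgroup of $C$. The abelian group $AZ$ acts faithfully and semisimply on $V$. On a simple submodule it acts through a cyclic quotient, and the stabilizer of any non-zero vector is the kernel of the action. We can thus choose a tuple $u=(u_1, \ldots, u_s)$, with each $u_i$ in a simple submodule, whose stabilizer in $Z[r]$ is trivial. Then
\begin{displaymath}
C_Z(u)=1, \qquad \rk(C_A(u)) \ge \rk(A)-s.
\end{displaymath}
Since $[C,C] \subset Z$, the group $C_C(u)$ is abelian. Its $r$-torsion subgroup is normal in $C_H(u)$ and contains $C_A(u)$. Lemma~\ref{lem:normal} now gives $\rk(A)<s+c(s+3)$. By \S \ref{ss:facts}(e), the rank of $C$ is bounded.

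Finally, put $R_0=C_R(Z)$. The rank of $R/R_0$ is bounded, again by \S \ref{ss:facts}(e). The map $R_0 \to \Hom(C,Z)$ taking $x$ to $y \mapsto [y,x]$ is a homomorphism with kernel $C_R(C)=Z$, and its target has rank at most $s \cdot \rk(C)$. So $R/R_0$, $R_0/Z$ and $Z$ all have bounded rank, and the result follows.
\end{proof}

\subsection{Varying the prime}

Let $d$ be the bound from Proposition~\ref{prop:Or}. For each prime $r$, put $W_r=O_r(H)/\Phi(O_r(H))$. This is a representation of $H$ over $\bF_r$ of dimension at most $d$. There may be many primes with $W_r \ne 0$, and the next proposition deals with all of them together.

\begin{proposition} \label{prop:elem}
The elementary abelian subgroups of $H$ have bounded rank.
\end{proposition}

\begin{proof}
Let $E \subset H$ be an elementary abelian $t$-group, where $t$ is prime. For a prime $r \ne t$, let $E_r$ be the centralizer of $O_r(H)$ in $E$, and let $E_0$ be the intersection of the $E_r$.

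An element of $E_0$ that acts trivially on $W_t$ centralizes $F(H)/\Phi(F(H))$. By \S \ref{ss:facts}(b), applied to $H$, it belongs to $F(H)$, and so to $O_t(H)$. A $t$-subgroup of $\GL(W_t)$ has order at most $t^{d^2}$, and so $\rk(E_0) \le d+d^2$.

By coprime action, $E/E_r$ acts faithfully on $W_r$. It is diagonalizable over the algebraic closure, so it has rank at most $d$. Choose primes $r_1, \ldots, r_m$ different from $t$ such that
\begin{equation} \label{eq:chain}
E \supsetneq E_{r_1} \supsetneq E_{r_1} \cap E_{r_2} \supsetneq \cdots \supsetneq E_{r_1} \cap \cdots \cap E_{r_m}=E_0.
\end{equation}
Then $\rk(E/E_0) \le dm$, and it suffices to show that $m<c(d)$.

Put $\bar{G}=G/O_t(G)$. The kernel of $\bar{G} \to H$ is a $t'$-group, so we may lift $E$ isomorphically to a subgroup of $\bar{G}$. Let $L \subset \bar{G}$ be the preimage of $O_{t'}(F(H))$; this is a normal $t'$-subgroup. By \S \ref{ss:facts}(f), the number of self-normalizing nilpotent subgroups of $L$ is prime to $t$, so $E$ normalizes one of them, say $D$. For $r \ne t$, the Sylow $r$-subgroup $D_r$ of $D$ maps onto $O_r(H)$. By coprime action, there is a $d$-tuple $x_r$ in $D_r$ that is centralized by $E_r$ and whose image generates $O_r(H)$. Thus $C_E(x_r)=E_r$.

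Using the Schur--Zassenhaus theorem, lift $D$ isomorphically to a subgroup of $G$. For $0 \le j \le m$, let $X_j \subset G$ be generated by the entries of $x_{r_1}, \ldots, x_{r_j}$. This is a direct product of $d$-generator groups of coprime orders, so it is generated by $d$ elements. The centralizers $C_G(X_j)$ form a descending chain. By coprime action, $C_G(X_j)$ maps onto $C_{\bar{G}}(X_j)$, and these images meet $E$ in the terms of \eqref{eq:chain}. The chain is therefore strict. We have found $m+1$ centralizers of $d$-tuples with different orders, and so $m<c(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By Proposition~\ref{prop:elem} and \S \ref{ss:facts}(e), the Sylow subgroups of $H$ have bounded rank. Applying \S \ref{ss:facts}(g) to each subgroup of $H$, we see that $H$ has bounded rank.

In particular, $H$ has a bounded number of generators, and so a bounded number of subgroups of index at most $\mu(d)$. Their intersection $K$ is a characteristic subgroup of bounded index. By \S \ref{ss:facts}(h), its image in each $\GL(W_r)$ is triangularizable, so $[K,K]$ acts on $W_r$ through an $r$-group. Being normal in $H$, it acts trivially on every composition factor of the $H$-module $W_r$. By \S \ref{ss:facts}(b), the module $F(H)/\Phi(H)$ is a semisimple quotient of $\bigoplus_r W_r$ on which $H/F(H)$ acts faithfully. We conclude that $[K,K] \subset F(H)$. Thus $K$ is nilpotent-by-abelian, and its preimage in $G$ is a characteristic subgroup of bounded index and Fitting height at most three.
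\end{proof}

\end{document}
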